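\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Kalaj's inequality via the Schwarz lemma]{A short proof of Kalaj's Riesz type inequality via the Schwarz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1\le p\le 2$ and $b>0$. Kalaj found the least constant $A_{p,b}$ such that
$$\|g+\bar h\|_{L^p(\mathbf T)}\le A_{p,b}\,\|(|g|^2+b|h|^2)^{1/2}\|_{L^p(\mathbf T)}$$
for all harmonic mappings $g+\bar h$ of the Hardy class with $\Re(g(0)h(0))\le 0$. We give a short, self-contained proof of this theorem. One tangent line estimate reduces it to an inequality in a single complex variable that does not contain $b$, and this inequality follows from the Schwarz lemma.
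\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We write $\mathbf U$ for the open unit disk and $\mathbf T$ for its boundary. Integrals over $\mathbf T$ and the norms $\|\cdot\|_p$ refer to normalized arc length. Every harmonic mapping of $\mathbf U$ has the form $f=g+\bar h$ with $g,h$ holomorphic. It belongs to the Hardy class $\mathbf h^p$ if the functions $\zeta\mapsto f(r\zeta)$, $0<r<1$, are bounded in $L^p(\mathbf T)$. The holomorphic members of $\mathbf h^p$ form the space $H^p$.

We recall the classical facts that give a meaning to the boundary integrals below \cite[Chapters 2 and 4]{duren}. If $1<p<\infty$ and $g+\bar h\in\mathbf h^p$, then $g,h\in H^p$, and $g(r\zeta)$, $h(r\zeta)$ converge almost everywhere and in $L^p(\mathbf T)$ as $r\uparrow1$. For $p=1$ the radial limits of $g$ and $h$ still exist almost everywhere, although they need not be integrable.

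Let $1<p<\infty$ and $\bar p=\max\{p,p/(p-1)\}$, and let $F=u+iv\in H^p$ with $v(0)=0$. The sharp form $\|v\|_p\le\cot\frac{\pi}{2\bar p}\,\|u\|_p$ of the M.~Riesz theorem is due to Pichorides \cite{pik}. Verbitsky \cite{ver} split it into the two sharp estimates
\begin{equation}\label{ver}
\|v\|_p\le\cos\frac{\pi}{2\bar p}\,\|F\|_p,\qquad \|F\|_p\le\csc\frac{\pi}{2\bar p}\,\|u\|_p;
\end{equation}
see also Ess\'en \cite{essen}. Hollenbeck and Verbitsky \cite{HV} computed the norm of the Riesz projection by means of a plurisubharmonic minorant. With their method, Kalaj \cite{tams} carried \eqref{ver} over to harmonic mappings, comparing $\|g+\bar h\|_p$ with $\|(|g|^2+|h|^2)^{1/2}\|_p$ in both directions. Other power means of $|g|$ and $|h|$ are studied in \cite{melmar,mel,melrev}.

This note concerns the weighted mean $(|g|^2+b|h|^2)^{1/2}$. In \cite{kalaj}, Kalaj obtained the best bound for $\|g+\bar h\|_p$ in terms of it when $1\le p\le2$. (The opposite bound is treated in \cite{GKV,KG}.) His proof leads to an inequality involving $p$ and three further real variables. Refining an argument of Tao \cite{tao} for $p=3/2$, he majorizes a trigonometric term by a quadratic polynomial and then determines the sign of a discriminant. Both steps require a series of derivative computations and Taylor estimates.

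We prove the same theorem, for all $p\in[1,2]$ and $b>0$ and with the same extremal functions, without either step. Beyond the facts on boundary values just recalled, we use only the basic properties of subharmonic functions, the concavity of $t^{p/2}$, and the Schwarz lemma.

\section{Main result}

Put
$$S_b=1+b^2+2b\cos\frac{2\pi}{p},\qquad \varphi_a(z)=\left(\frac{1+z}{1-z}\right)^a,$$
where the power is the principal one.

\begin{theorem}[Kalaj \cite{kalaj}]\label{main}
Suppose that $p\in[1,2]$ and $b>0$. Every $f=g+\bar h\in\mathbf h^p$ with $\Re(g(0)h(0))\le0$ satisfies
\begin{equation}\label{ineq}
\left(\int_{\mathbf T}|g+\bar h|^p\right)^{1/p}\le A_{p,b}\left(\int_{\mathbf T}(|g|^2+b|h|^2)^{p/2}\right)^{1/p},
\end{equation}
where
$$A_{p,b}=\left(\frac{1+b+\sqrt{S_b}}{2b}\right)^{1/2}.$$
No smaller constant is possible. For $p<2$ the constant is approached, as $a\uparrow1/p$, by
\begin{equation}\label{extremal}
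f_a=\varphi_a-\kappa\,\overline{\varphi_a},\qquad \kappa=\frac{1-b+\sqrt{S_b}}{-2b\cos(\pi/p)}.
\end{equation}
For $p=2$ and $0<a<1/2$, it is attained by $\overline{\varphi_a}$ if $b\le1$ and by $\varphi_a$ if $b>1$.
\end{theorem}

\begin{remark}
a) As in \cite{kalaj}, the hypothesis at the origin can be weakened to
\begin{equation}\label{origin}
g(0)h(0)=0\quad\text{or}\quad|\arg(-g(0)h(0))|\le\pi/p.
\end{equation}
We prove \eqref{ineq} under this assumption.

b) The normalization $h(0)=0$ makes $g$ and $\bar h$ the analytic and co-analytic projections $P_+f$ and $P_-f$. Hence
$$\|f\|_p\le A_{p,b}\,\|(|P_+f|^2+b|P_-f|^2)^{1/2}\|_p.$$
The constant is sharp here as well. Indeed, normalizing the extremal functions changes $g$ and $h$ by constants independent of $a$, while $\|\varphi_a\|_p\to\infty$ as $a\uparrow1/p$.
\end{remark}

\section{Strategy of the proof}

The framework is that of \cite{HV,tams,kalaj}. One bounds
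\begin{equation}\label{diff}
A_{p,b}^p(|z|^2+b|w|^2)^{p/2}-|z+\bar w|^p
\end{equation}
from below by a subharmonic function of the product $zw$, substitutes $z=g$ and $w=h$, and integrates. The subharmonic function comes from \cite{HV}. The lower bound itself (Lemma~\ref{pointwise}) and the family \eqref{extremal}, a variant of Calder\'on's example in \cite{pik}, come from \cite{kalaj}. Our contribution is the proof of the lower bound, which has two steps.

First, we replace the concave function $t^{p/2}$ by its tangent at the point $t=A_{p,b}^2(|z|^2+b|w|^2)$. A tangent is also used in \cite{kalaj}, but at a different point. With the present choice, a rescaling eliminates both $b$ and the ratio $|z|/|w|$. What remains is to show that a function of the form ``a multiple of $|\zeta|^2$ plus a harmonic function'' is nonnegative on a half-plane (Lemma~\ref{one}).

Second, the gradient of that function is a positive multiple of $\zeta-\Phi(\zeta)$, where $\Phi$ is an antiholomorphic self-map of the half-plane. The function vanishes at a fixed point of $\Phi$, and by the Schwarz lemma it cannot decrease along hyperbolic rays leaving that point. Regarding zeros or critical points as fixed points of an antiholomorphic map is a known device in counting problems \cite{KS,BE}. Here it yields an inequality.

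\section{Proof of Theorem~\ref{main}}

Write $A=A_{p,b}$. For $1\le p<2$ let
$$s=\frac p2,\qquad c=-\cos\frac\pi p>0,\qquad \sigma=\sin\frac\pi p .$$
Since $S_b=(1-b)^2+4bc^2$, the numbers
$$A^2-1=\frac{\sqrt{S_b}+(1-b)}{2b}\qquad\text{and}\qquad bA^2-1=\frac{\sqrt{S_b}-(1-b)}{2}$$
are positive and have product $c^2$. The first equals $c\kappa$. Thus $\kappa>0$ and
\begin{equation}\label{const}
A^2=1+c\kappa,\qquad bA^2=1+c/\kappa .
\end{equation}
Define a continuous function on $\mathbb C$ by
$$H(\rho e^{it})=\rho^s\cos st,\qquad \rho\ge0,\quad |t|\le\pi .$$
The next lemma is proved in Section~\ref{last}.

\begin{lemma}\label{pointwise}
Let $1<p<2$ and $N=\kappa+\kappa^{-1}+2c$. Then $H$ is subharmonic on $\mathbb C$, and for all $z,w\in\mathbb C$,
\begin{equation}\label{pw}
|z+\bar w|^p\le A^p(|z|^2+b|w|^2)^{p/2}-2\sigma N^{s-1}H(-zw).
\end{equation}
\end{lemma}

\begin{proof}[Proof of the inequality]
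For $p=1$ we have $A^2=1+1/b$, and $|g+\bar h|\le A(|g|^2+b|h|^2)^{1/2}$ holds pointwise by the Cauchy--Schwarz inequality. For $p=2$ we have $A^2=\max\{1,1/b\}$, and \eqref{origin} says that $\Re(g(0)h(0))\le0$. Hence
$$\int_{\mathbf T}|g+\bar h|^2=\int_{\mathbf T}(|g|^2+|h|^2)+2\Re(g(0)h(0))\le A^2\int_{\mathbf T}(|g|^2+b|h|^2).$$

Let $1<p<2$. Since $-gh$ is holomorphic, $H(-gh)$ is subharmonic in $\mathbf U$. By \eqref{origin} it is nonnegative at the origin, so its mean over every circle of radius $r<1$ about the origin is nonnegative. Put $z=g(r\zeta)$ and $w=h(r\zeta)$ in \eqref{pw}, integrate over $\zeta\in\mathbf T$, and discard the last term. Letting $r\uparrow1$ gives \eqref{ineq}.
\end{proof}

\begin{proof}[Proof of sharpness]
Let $0<a<1/p$. Then $\varphi_a\in H^p$, because $|\varphi_a|^p$ has the harmonic majorant $\sec(ap\pi/2)\Re\varphi_{ap}$. Moreover $\arg\varphi_a=\pm a\pi/2$ almost everywhere on $\mathbf T$.

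For $p<2$ take $g=\varphi_a$ and $h=-\kappa\varphi_a$, so that $g(0)h(0)=-\kappa<0$. Almost everywhere on $\mathbf T$,
$$\frac{|g+\bar h|^2}{|g|^2+b|h|^2}=\frac{1+\kappa^2-2\kappa\cos a\pi}{1+b\kappa^2}.$$
As $a\uparrow1/p$, this constant tends to $(1+\kappa^2+2c\kappa)/(1+b\kappa^2)$, which equals $A^2$ by \eqref{const}. For $p=2$, the pairs $(g,h)=(0,\varphi_a)$ and $(\varphi_a,0)$ give the quotients $1/b$ and $1$, and $A^2$ is the larger of these.
\end{proof}

\section{Proof of Lemma~\ref{pointwise}}\label{last}

Throughout this section $1<p<2$, so $1/2<s<1$ and $c,\sigma>0$.

We begin with subharmonicity. Off $(-\infty,0]$ the function $H(\zeta)=\Re\zeta^s$ is harmonic. For $0<t<2\pi$ the difference
$$\cos st-\cos s(2\pi-t)=2\sin s\pi\,\sin s(\pi-t)$$
has the sign of $\pi-t$. So off $[0,\infty)$, $H(\rho e^{it})$ is the maximum of the harmonic functions $\rho^s\cos st$ and $\rho^s\cos s(2\pi-t)$. Finally, the mean of $H$ over $|\zeta|=\rho$ is $\rho^s\sin(s\pi)/(s\pi)\ge0=H(0)$. Thus $H$ is subharmonic on $\mathbb C$.

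Inequality \eqref{pw} rests on the following estimate.

\begin{lemma}\label{one}
For every $\zeta\in\mathbb C$,
\begin{equation}\label{key}
\frac{2\sigma}{s}H(\zeta)\le c\,(1+|\zeta|^2)+2\Re\zeta .
\end{equation}
\end{lemma}

\begin{proof}
Let $u(\zeta)$ be the right side minus the left side. Since $u$ is continuous and $u(\bar\zeta)=u(\zeta)$, it suffices to show that $u\ge0$ on the open upper half-plane $\Pi$. We regard gradients as complex numbers, so that $\nabla|\zeta|^2=2\zeta$ and $\nabla\Re F=\overline{F'}$ for holomorphic $F$. On $\Pi$ this gives
$$\nabla u(\zeta)=2c\,\bigl(\zeta-\Phi(\zeta)\bigr),\qquad \Phi(\zeta)=\frac{\sigma\,\overline{\zeta^{s-1}}-1}{c}.$$
The map $\Phi$ is antiholomorphic. It sends $\Pi$ into $\Pi$, since $\overline{\zeta^{s-1}}$ has argument $(1-s)\arg\zeta\in(0,\pi)$. At the point $\zeta_0=e^{i\pi/p}=-c+i\sigma$ we have $\zeta_0^s=i$ and $\overline{\zeta_0^{s-1}}=-i\zeta_0=\sigma+ic$. Using $c^2+\sigma^2=1$, we get
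$$u(\zeta_0)=0,\qquad \Phi(\zeta_0)=\zeta_0 .$$

Let $\mu$ be a M\"obius map of $\mathbf U$ onto $\Pi$ with $\mu(0)=\zeta_0$. For $0<t<1$ the set $\Delta_t=\mu(\{|\omega|\le t\})$ is a closed Euclidean disk. The complex conjugate of $\mu^{-1}\circ\Phi\circ\mu$ is a holomorphic self-map of $\mathbf U$ fixing $0$, so the Schwarz lemma gives
$$\Phi(\Delta_t)\subset\Delta_t .$$

Fix $\eta\in\mathbf T$ and put $\gamma(t)=\mu(t\eta)$. The point $\gamma(t)$ lies on $\partial\Delta_t$, and by conformality $\gamma'(t)$ is an outward normal to $\Delta_t$ there. As $\Delta_t$ is convex and contains $\Phi(\gamma(t))$,
$$\frac{d}{dt}\,u(\gamma(t))=2c\,\bigl\langle\gamma(t)-\Phi(\gamma(t)),\,\gamma'(t)\bigr\rangle\ge0,$$
where $\langle\cdot,\cdot\rangle$ is the Euclidean inner product. Hence $u(\mu(t\eta))\ge u(\zeta_0)=0$ for all $t\in[0,1)$ and $\eta\in\mathbf T$. These points fill $\Pi$.
\end{proof}

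\begin{proof}[End of the proof of Lemma~\ref{pointwise}]
We may assume that $(z,w)\ne(0,0)$. Put
$$P=|z+\bar w|^2,\qquad Q=A^2(|z|^2+b|w|^2),\qquad x=\kappa|z|^2,\qquad y=|w|^2/\kappa .$$
Then $xy=|zw|^2$, and \eqref{const} gives
$$Q=(\kappa^{-1}+c)\,x+(\kappa+c)\,y,\qquad Q-P=c\,(x+y)-2\Re(zw).$$
The positive number $m=Q/N$ is therefore a convex combination of $x$ and $y$. So $(m-x)(m-y)\le0$, that is, $m+xy/m\le x+y$. Apply \eqref{key} to $\zeta=-zw/m$ and multiply by $m$:
$$\frac{2\sigma}{s}\,m^{1-s}H(-zw)\le c\left(m+\frac{xy}{m}\right)-2\Re(zw)\le Q-P .$$
Since $t^s$ lies below its tangent at $t=Q$, we conclude that
$$P^s\le Q^s-sQ^{s-1}(Q-P)\le Q^s-2\sigma N^{s-1}H(-zw).$$
This is \eqref{pw}.
\end{proof}

\begin{remark}
The following comparisons with earlier work are not used above.

a) One has $N=(S_b+(1+b)\sqrt{S_b})/(2bc)$. Thus $2\sigma N^{s-1}$ is exactly the coefficient $E_{p,b}$ in Lemma~4.1 of the arXiv version of \cite{kalaj}.

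b) Inequality \eqref{key} is a linearized form of the pointwise estimate
$$|z|^p\le\sigma^{-p}|z+\bar w|^p-2\sigma^{-1}c^{1-s}H(zw)$$
of Hollenbeck and Verbitsky \cite{HV}. It follows from theirs on taking $z=1$, $w=c\zeta$ and using $X^s\le1+s(X-1)$ with $X=|1+c\zeta|^2/\sigma^2$. The statement of Lemma~\ref{one} is therefore implicit in their work. To our knowledge, its proof by the Schwarz lemma and the reduction of Theorem~\ref{main} to it are new.
\end{remark}

\end{document}
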